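# OPTIMAL SCALING OF MALA FOR NONLINEAR REGRESSION WITH MANY OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

We study the Metropolis-adjusted Langevin algorithm for the posterior of a nonlinear regression model with $N$ weights and $n$ observations. Breyer, Piccioni and Scarlatti [*Ann. Appl. Probab.* **14** (2004) 1479–1505] obtained a diffusion limit for $n=1$. We obtain one for every polynomially growing $n$, with proposal variance of order $(N^{1/3}+n)^{-1}$, and show that it can fail under any faster growth. From $n\asymp N^{1/3}$ on, the log-acceptance ratio is no longer asymptotically Gaussian. The optimal acceptance rate always lies between $0.476\ldots$ and $0.574\ldots$, and tuning to the latter loses less than 2% of the optimal speed.

**1. Introduction.** Consider a regression model with weights $x_1,\dots,x_N\in\mathbb R^d$, observed at covariates $z_1,\dots,z_n$:

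$$\mathbf y=\frac1N\sum_{i=1}^NH(x_i)+\frac{\varepsilon}{\sqrt N},\qquad H(u)=(h(z_k;u))_{k\le n},\tag{1}$$

where $\varepsilon$ is standard Gaussian in $\mathbb R^n$. Write $E_Ng=N^{-1}\sum_ig(x_i)$. If the weights are a priori independent with density $\mu$, the posterior density is

$$\pi_N(x)\propto\exp\Big(-\frac N2|\mathbf y-E_NH|^2\Big)\prod_i\mu(x_i).$$

Let $b=\nabla\log\pi_N$. From the state $x$, the Metropolis-adjusted Langevin algorithm (MALA) proposes $Y=x+\sigma W+\frac{\sigma^2}2b(x)$, with $W$ standard Gaussian. If $q_N(x,\cdot)$ is the density of $Y$, the proposal is accepted with probability $1\wedge e^{G_N}$, where

$$G_N=\log\frac{\pi_N(Y)q_N(Y,x)}{\pi_N(x)q_N(x,Y)}.$$

For $n=d=1$, Breyer, Piccioni and Scarlatti [5] proved that the algorithm behaves as it does for product targets [14]. With $\sigma^2\asymp N^{-1/3}$ the weights converge to independent Langevin diffusions, whose speed is largest at acceptance rate $0.574$.

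Here $d$ is fixed but arbitrary, while $n$, the covariates and the data may depend on $N$. The Hessian of $\log\pi_N$ then has eigenvalues of order $n$, and the posterior concentrates near a curved ridge. Let $\mu_\theta\propto e^{\langle\theta,H\rangle}\mu$. We use the following hypotheses.

(HP) *The function $\log\mu$ is smooth, with bounded derivatives of each order $j\ge2$. The function $h(z;\cdot)$ and each of its derivatives are bounded, uniformly in $z$.*

(MF) *There are $\theta_N\in\mathbb R^n$ such that $p_N=\mu_{\theta_N}$ satisfies $|\mathbf y-\theta_N-p_N(H)|^2=O(n/N)$. The derivatives of each order $j\ge2$ of $\psi_N=\log p_N$ are bounded uniformly in $N$, and $\psi_N\to\psi$ pointwise, where $\pi=e^\psi$ is a probability density. The matrices $\kappa_N(u,u')=n^{-1}DH(u)^TDH(u')$ converge pointwise to $\kappa(u,u')$.*

(PC) *There is $\delta\in(0,1)$ such that $\pi_N(d_R)=O(N^{-\delta})$ for every $R$. Here $d_R(x)$ is the supremum of $|E_Ng-p_N(g)|$ over the 1-Lipschitz $g$ supported in $\{|u|\le R\}$.*

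Thus (MF) says that the mean field approximation has a limit, and (PC) is propagation of chaos at some polynomial rate. Neither involves the algorithm. Under (HP), Proposition 9 in Appendix A shows the following.

- Both hold for any fixed data set.
- (MF) implies (PC) for arbitrary data if $n\le N^{1-c}$ with $c>0$.
- Both hold, however fast $n$ grows, for i.i.d. covariates and data generated by (1). The true weights may be drawn from the prior or from a class of tilts of it.

To describe the limit, let $\lambda_1\ge\lambda_2\ge\cdots$ be the nonzero eigenvalues of the integral operator with kernel $\kappa$ on $L^2(\pi;\mathbb R^d)$. They are summable. Let $e_k$ be corresponding orthonormal eigenfunctions, and put $\lambda_k=0$, $e_k=0$ beyond the rank. For a function $\Theta$ on $\mathbb R^d$ write

$$\mathcal L_\Theta=\Delta+\nabla\Theta\cdot\nabla,\qquad\chi_\Theta=\Delta\Theta+\tfrac12|\nabla\Theta|^2.$$

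Using the Euclidean norm for tensors, set

$$\tau^2=\tfrac1{16}\pi(|\nabla\chi_\psi|^2)+\tfrac1{24}\pi(|D^3\psi|^2),\qquad t_k=\tfrac14\pi(\nabla\chi_\psi\cdot e_k).$$

Put $m_N=N^{1/3}+n$ and suppose that $n/m_N\to\gamma\in[0,1]$. For $\ell>0$ let $\eta_k=\ell^2\gamma\lambda_k$ and $s=\ell^3(1-\gamma)^{3/2}$. With independent standard Gaussians $\zeta_k$, define

$$V=s^2\Big(\tau^2-\sum_kt_k^2\Big)+\sum_k\Big(\frac{\eta_k^{3/2}}4\zeta_k+st_k\sqrt{1-\frac{\eta_k}4+\frac{\eta_k^2}{16}}\,\Big)^2,\tag{2}$$

$$a(\ell)=2\,\mathbb E\,\Phi(-\sqrt V/2),\qquad v(\ell)=\ell^2a(\ell).$$

The law of $V$ does not depend on the choice of the $e_k$.

THEOREM 1 (Diffusion limit). *Assume (HP), (MF), (PC) and $n=O(N^A)$ for some $A<\infty$. Let $X_j=(X_j^1,\dots,X_j^N)$ be the MALA with $X_0\sim\pi_N$ and $\sigma^2m_N\to\ell^2$. Then, for all $k$ and $T$,*

$$(X^1_{[tm_N]},\dots,X^k_{[tm_N]})_{t\le T}\Longrightarrow(Z^1_{v(\ell)t},\dots,Z^k_{v(\ell)t})_{t\le T}$$

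*in the Skorokhod space, where the $Z^i$ are independent solutions of*

$$dZ_t=\tfrac12\nabla\psi(Z_t)\,dt+dB_t,\qquad Z_0\sim\pi.$$

*The acceptance probability converges to $a(\ell)$. This last assertion needs no restriction on the growth of $n$.*

Write $\boldsymbol\pi=3.14\ldots$. Let $a_0=0.5742\ldots$ maximize $a\,\Phi^{-1}(1-a/2)^{2/3}$, and let $a_1=0.4761\ldots$ maximize $v_1(a)=a\cot^{2/3}(\boldsymbol\pi a/2)$.

THEOREM 2 (Optimal acceptance rate). *Suppose that $\gamma<1$ or $\kappa\ne0$. Then $v$ attains its maximum, and every maximizer $\hat\ell$ satisfies $a_1\le a(\hat\ell)\le a_0$. There is exactly one $\ell_0$ with $a(\ell_0)=a_0$, and*

$$\frac{v(\ell_0)}{v(\hat\ell)}\ge\frac{v_1(a_0)}{v_1(a_1)}=0.980\ldots.$$

*The upper bound $a_0$ is attained when $\gamma=0$. Both lower bounds are attained when $\gamma=1$ and $\kappa$ has rank one.*

THEOREM 3 (The polynomial range is sharp). *Suppose that $\limsup\log n/\log N=\infty$. There is a model satisfying (HP), with $d=1$, Gaussian prior, i.i.d. covariates and data generated by (1) from the prior, for which the following holds along a subsequence. Conditions (MF) and (PC) hold in probability, and for every $\ell$ and $T$,*

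$$\max_{j\le Tm_N}|X_j^1-X_0^1|\to0\quad\text{in probability}.$$

There are three regimes in Theorem 1. If $n\ll N^{1/3}$, then $V=\ell^6\tau^2$; this case contains the theorem of [5]. If $n\gg N^{1/3}$, the algorithm needs order $n$ steps to move a weight a distance of order one, and $V=\ell^6\sum\lambda_k^3\zeta_k^2/16$. If $n\asymp N^{1/3}$, the two contributions do not simply add. The discretization bias, summed over all the weights, is then comparable to the width of the ridge, and this produces the coupling through $t_k$ in (2). In Theorem 3 the acceptance rate still tends to $a(\ell)>0$, so monitoring it does not reveal that the weights are frozen.

Since [5], the scaling theory of MALA has been extended to changes of measure from product and Gaussian laws [3, 13], to the transient phase [11] and to samplers on spheres [15]. The recent paper [8] treats products with unequal scales when no factor dominates. Dominating directions have been studied for the random walk Metropolis algorithm, by Bédard [1] for independent components and by Beskos, Roberts, Thiery and Pillai [4] for a flat ridge in fixed dimension. We take from them the idea of averaging over a fast Metropolis chain. In the rank one case with $\gamma=1$, our $a(\ell)$ reduces to the arctangent formula of [6] for a univariate Gaussian. We know of no earlier limit theorem for this algorithm and model with unbounded $n$.

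The proof starts from a Taylor expansion, as in [5, 14]. Convergence of generators is replaced by an estimate on Dirichlet forms, in the spirit of the tagged particle theory of [10]. Dirichlet forms were brought to optimal scaling in [17].

As in [5], the chain starts in equilibrium, and optimality refers to the choice of $\ell$. For arbitrary data with $n\ge N^{1-o(1)}$, (PC) remains an assumption.

**2. A limit theorem for the log-acceptance ratio.** In this section $n$ may grow at any rate. Define

$$r(x)=\sqrt N(\mathbf y-\theta_N-E_NH),\qquad\Theta_x(u)=\psi_N(u)+N^{-1/2}\langle r(x),H(u)\rangle,$$

and the $n\times Nd$ matrix $J(x)=N^{-1/2}(DH(x_1),\dots,DH(x_N))$. We abbreviate $\Theta=\Theta_x$ and $J=J(x)$. Derivatives of $\Theta$ are taken in $u$. Then

$$\pi_N\propto e^{-|r|^2/2}p_N^{\otimes N},\qquad b_i=\nabla\Theta(x_i),\qquad Db=\operatorname{diag}(D^2\Theta(x_i))-J^TJ.\tag{3}$$

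Expectations refer to independent $x\sim\pi_N$ and $W$. We write $O_*(\epsilon_N)$ for a variable whose $L^p$ norm is $O(\epsilon_N)$ for every finite $p$. The constant $C$ may change from line to line. By (MF), $\psi_N\to\psi$ locally uniformly together with all derivatives.

It suffices to argue along subsequences. We may therefore assume either that $n\le\sqrt N$ throughout, in which case we put $\bar\psi=\psi_N$, or that $n>\sqrt N$ throughout, in which case we put $\bar\psi=0$. In the second case $s=0$.

A rotation of $\mathbb R^n$ preserves $\pi_N$, $\kappa_N$ and the bounds $|D^jH|\le C\sqrt n$. Choose it so that the $n^{-1/2}\nabla H_k$ are orthogonal in $L^2(\pi)$ with decreasing norms, and put $H_k=0$ for $k>n$. These functions are eigenfunctions of $\kappa_N$, and their squared norms are the eigenvalues. Since $\kappa_N\to\kappa$ in Hilbert–Schmidt norm, the Arzelà–Ascoli theorem lets us assume that

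$$n^{-1/2}\nabla H_k\to\sqrt{\lambda_k}\,e_k\quad\text{locally uniformly}.\tag{4}$$

For a vector field $U$ on $\mathbb R^{Nd}$ write $\operatorname{Div}U=\operatorname{div}U+b\cdot U$. Let $U^k$, $k\ge1$, be the rows of $\sigma J$, and let $U^0=\frac14\sigma^3(\nabla\chi_{\bar\psi}(x_i))_i$. Put $\Xi_k=\sigma\operatorname{Div}U^k$ for $k\ge0$, so that

$$\Xi:=(\Xi_k)_{k\ge1}=\sigma^2N^{-1/2}\sum_i\mathcal L_\Theta H(x_i).$$

With $\mathcal I=\{k:\eta_k>0\}$, the fast variables are $\xi^N(x)=(\Xi_k/\eta_k)_{k\in\mathcal I}$.

Their limit is described by independent standard Gaussians $w_0$ and $\xi_k,w_k$, $k\in\mathcal I$. Set $\varsigma^2=s^2(\tau^2-\sum_{\mathcal I}t_k^2)$ and

$$T_k=w_k+\tfrac12\sqrt{\eta_k}\,\xi_k+\tfrac12st_k,\qquad\xi_k'=\xi_k-\sqrt{\eta_k}\,T_k,$$

$$A_k=\tfrac18\eta_k^{3/2}(\xi_k+\xi_k')-st_k(1-\eta_k/4),\qquad G=\varsigma w_0-\tfrac12\varsigma^2+\sum_{\mathcal I}A_kT_k.$$

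The series converges in $L^1$, because $\sum\eta_k$ and $\sum t_k^2$ are finite.

PROPOSITION 4 (Limit of one step). *The finite-dimensional distributions of $(\xi^N(x),\xi^N(Y),G_N)$ converge to those of $(\xi,\xi',G)$. The convergence holds jointly for two independent proposals from the same $x$, with the same $\xi$ and independent copies of $w$ in the limit.*

PROOF. Let $S=r(x)-r(Y)$ and $\widetilde W_i=-W_i-\frac\sigma2(\nabla\Theta(x_i)+\nabla\Theta(Y_i))$. Let $G^\Theta$ be the log-acceptance ratio of the move $x\to Y$ for the product target with factors $e^\Theta$, where $\Theta=\Theta_x$ is frozen. By (3),

$$\log\frac{\pi_N(Y)}{\pi_N(x)}=\sum_i(\Theta(Y_i)-\Theta(x_i))-\tfrac12|S|^2,\qquad b(Y)=(\nabla\Theta(Y_i))_i-J(Y)^TS.\tag{5}$$

The noise which proposes $x$ from $Y$ is therefore $\widetilde W+\frac\sigma2J(Y)^TS$, and

$$G_N=G^\Theta-\tfrac12|S|^2-\tfrac12\langle S,\sigma J(Y)\widetilde W\rangle-\tfrac18|\sigma J(Y)^TS|^2.$$

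Lemmas 11 and 12 in Appendix B show that $|S|$ is tight and that

$$G_N=\Gamma_N-\tfrac12\Xi_0-\tfrac12s^2\tau^2+\tfrac12\langle S,S-\sigma JW\rangle-\tfrac18|\sigma J^TS|^2+o_P(1),\tag{6}$$

with $\Gamma_N$ defined in (17).

Given $x$, the variables $\Gamma_N$ and $U^k\cdot W$ are sums of independent centered terms of size $O_*(N^{-1/2})$. The conditional variance of $\Gamma_N$ tends to $s^2\tau^2$ by Lemma 10. Its conditional covariance with $U^k\cdot W$ is $-U^0\cdot U^k$. By (15) and Lyapunov's theorem, their conditional law converges in probability to that of

$$\Big(\varsigma w_0-s\sum_{\mathcal I}t_kw_k,\ (\sqrt{\eta_k}\,w_k)_k\Big).$$

In particular they are asymptotically independent of $\Xi$, and two proposals give independent copies.

By Lemmas 11 and 12, $S_k$ converges jointly with these variables to $\sqrt{\eta_k}T_k$, or to $0$ if $k\notin\mathcal I$, and $\xi^N_k(Y)$ converges to $\xi_k'$. The same lemmas show that the coordinates $k>m$ of $S$ and $\sigma JW$ are negligible in norm as $N\to\infty$ and then $m\to\infty$. So the first three terms of (6) converge to $\varsigma w_0-\varsigma^2/2-\sum st_kT_k$, and the last two to $\sum T_k[\eta_k(T_k-w_k)/2-\eta_k^2T_k/8]$. The total is $G$. □

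Let $P_N$ be the transition operator of the MALA, and let $a_N(x)=\mathbb E[1\wedge e^{G_N}\mid x]$.

COROLLARY 5 (Averaging). *We have $\pi_N(a_N)\to a(\ell)$. For every $\epsilon>0$ there are uniformly bounded functions $F_N$ such that*

$$\limsup_N\|a_N-a(\ell)+(P_N-I)F_N\|_{L^2(\pi_N)}\le\epsilon.$$

PROOF. Fix $k\in\mathcal I$ and drop the index. Put $M=(\xi+\xi')/2$ and $\varrho^2=1-\eta/4+\eta^2/16$. Then $A$ is a function of $M$, and

$$\xi=M+\tfrac12\sqrt\eta\,T,\qquad w=(1-\eta/4)T-\tfrac12\sqrt\eta\,M-\tfrac12st.$$

Hence $\xi^2+w^2$ equals $\varrho^2T^2+AT$ plus a function of $M$. Given $M$, the variable $AT$ is thus Gaussian with variance $(A/\varrho)^2$ and mean $-(A/\varrho)^2/2$. Since $M\sim N(-\sqrt\eta\,st/4,\varrho^2)$, the variable $-A/\varrho$ has the law of $\eta^{3/2}\zeta/4+st\varrho$. So $G$ is a mixture of the laws $N(-V/2,V)$, and $\mathbb E(1\wedge e^G)=a(\ell)$.

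Let $P$ be the kernel which moves $\xi$ to $\xi'$ with probability $1\wedge e^G$. It is reversible for the law of $\xi$, by Proposition 4 and the reversibility of $P_N$. If $F\in L^2$ and $PF=F$, then $F(\xi)=F(\xi')$ almost surely, because $G$ is finite. The pairs $(\xi_k,\xi_k')$ are independent and Gaussian, with correlations $|\rho_k|<1$. Conditioning on $\xi'$ keeps the Hermite polynomials in $\xi$ orthogonal, and multiplies the norm of the one with multi-index $\alpha$ by $\prod|\rho_k|^{\alpha_k}$. Therefore $F$ is constant.

It follows that the range of $I-P$ is dense among centered functions. Choose a bounded continuous $\phi$, depending on finitely many coordinates, with

$$\|\mathbb E[1\wedge e^G\mid\xi]-a(\ell)+(P-I)\phi\|_2\le\epsilon,$$

and take $F_N=\phi(\xi^N)$. The squared norm in the statement is the expectation of a bounded continuous function of the variables in Proposition 4, for two independent proposals. It converges to the square of the norm just displayed. □

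**3. Proof of Theorem 1.** The force $b_1$ has fluctuations of order $\sqrt{n/N}$, which may diverge. We remove them by letting the neighbours of a moving weight recoil, so that $E_NH$ stays almost unchanged. The recoil is given by the weights of local polynomial regression [9].

Fix a smooth $f(x_1,\dots,x_k)$ supported in $\{\max_{i\le k}|x_i|<R\}$. Let $\mathcal Lf$ be the sum of $\mathcal L_\psi$ applied to each of its $k$ arguments. Put $\beta=N^{-c}$ with $0<c<\min(\delta,1/6)/(2d+2)$. Choose an integer $L\ge1$ with $\beta^Ln=O(1/N)$. This is the only use of the polynomial growth of $n$.

LEMMA 6. *There are smooth vector fields $\mathbf v=(\mathbf v_j)_{j\le N}$ with $\sum_j|\mathbf v_j|\le C$ and*

$$\pi_N(|\mathbf v-\nabla f|^2)\to0,\qquad\pi_N(|\operatorname{div}\mathbf v-\mathcal Lf|)\to0.\tag{7}$$

*For every $x$ and every smooth $g:\mathbb R^d\to\mathbb R^d$, they satisfy*

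$$\Big|\sum_j\mathbf v_j(x)\cdot g(x_j)\Big|\le C\beta^{L+1}\|D^{L+1}g\|_\infty,\tag{8}$$

$$\max_{j:\mathbf v_j(x)\ne0}|Dg(x_j)|\le C\beta^{-1}\max_j|g(x_j)|+C\beta^L\|D^{L+1}g\|_\infty.\tag{9}$$

PROOF. We construct one field for each $i\le k$ and add them. Let $\varphi$ be a smooth probability density supported in the unit ball, and let $\mathbf p(u)$ be the vector of monomials of degree at most $L$. For $j>k$ put $u_j=(x_j-x_i)/\beta$ and

$$M=\frac1{N\beta^d}\sum_{j>k}\varphi(u_j)\mathbf p(u_j)\mathbf p(u_j)^T,\qquad\omega_j=\frac{\varphi(u_j)}{N\beta^d}\,\mathbf p(u_j)^TM^{-1}\mathbf p(0).$$

The matrix $M_0=\int\varphi\,\mathbf p\mathbf p^T$ is positive definite. Take a smooth function $\Upsilon$, compactly supported in the positive definite matrices and equal to $1$ near $\{\pi(u)M_0:|u|\le R\}$. Set

$$\mathbf v_i=\Upsilon(M)\nabla_if,\qquad\mathbf v_j=-\omega_j\mathbf v_i\quad(j>k),$$

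with the other components zero.

When $M\in\operatorname{supp}\Upsilon$, both $M$ and $M^{-1}$ are bounded. In particular $\sum\varphi(u_j)\le CN\beta^d$, so $\sum|\omega_j|\le C$ and $\sum\omega_j^2\le C/(N\beta^d)$. Moreover $\sum\omega_j\mathbf p(u_j)=\mathbf p(0)$, and Taylor's formula at $x_i$ gives (8). The coefficient vector $\mathbf c$ of a polynomial $P$ of degree at most $L$ satisfies

$$|\mathbf c|^2\le C\,\mathbf c^TM\mathbf c\le C\max_{|u_j|\le1}P(u_j)^2.$$

Applying this to the Taylor polynomial of $g(x_i+\beta\,\cdot)$ gives (9).

Put $\epsilon=d_{R+1}(x)+1/N$. For $|x_i|\le R$ we have $M=\pi(x_i)M_0+o(1)+O(\beta^{-d-1}\epsilon)$. So $\Upsilon=1$ near $M$, except on an event of probability $O(\beta^{-d-1}N^{-\delta})$. This proves the first limit in (7). Since $|\nabla_iM|\le C\beta^{-d-1}$, it also shows that $\operatorname{div}_i\mathbf v_i-\Delta_if\to0$ in $L^1$.

It remains to compute $-\sum_{j>k}\nabla_j(\Upsilon(M)\omega_j)$. Differentiation through $M$ contributes $O(N^{-1}\beta^{-d-1})$. With $M$ frozen, write $\Upsilon(M)\omega_j=\phi(x_j)/N$. The function $\nabla\phi+\phi\nabla\psi_N$ has $p_N$-mean zero, support in $\{|u|\le R+1\}$ and Lipschitz constant $O(\beta^{-d-2})$. Therefore

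$$-\frac1N\sum_{j>k}\nabla\phi(x_j)=\Upsilon(M)\sum_{j>k}\omega_j\nabla\psi_N(x_j)+O(\beta^{-d-2}\epsilon).$$

The first term on the right is $\Upsilon(M)\nabla\psi_N(x_i)+O(\beta)$. This completes (7). □

LEMMA 7. *For $x^\circ=x$ and for $x^\circ=Y$,*

$$\mathbb E|\mathbf v(x^\circ)\cdot b(x)|+\mathbb E|\mathbf v(x^\circ)\cdot\sigma Db(x)W|\to0.$$

PROOF. A maximum of $N$ exchangeable $O_*(1)$ variables is $O_*(N^\epsilon)$ for every $\epsilon>0$. So Lemma 10 gives

$$\rho:=\max_j(|Y_j-x_j|+\sigma|W_j|)=O_*(\sigma N^\epsilon),\qquad\sigma\max_j|\nabla\Theta(x_j^\circ)|=O_*(N^{\epsilon-1/6}).$$

Let $K$ be the maximum of $|D^2\Theta(x_j^\circ)|$ over the $j$ with $\mathbf v_j(x^\circ)\ne0$. By (9) and the choice of $L$, we have $\sigma K=O_*(N^{c+\epsilon-1/6})$. Hence

$$K\rho+\|D^3\Theta\|_\infty\rho^2+\beta^{L+1}\|D^{L+2}\Theta\|_\infty\to0\quad\text{in }L^1.$$

Expand $\nabla\Theta(x_j)$ and $D^2\Theta(x_j)$ around $x_j^\circ$ and use (8). Up to a constant, the last display then bounds both $\mathbf v(x^\circ)\cdot b(x)$ and the contribution of the diagonal part of $Db$.

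The remaining contribution is $-\langle J\mathbf v(x^\circ),\sigma JW\rangle$. Here $|\sigma JW|=O_*(1)$, and (8) gives

$$|J\mathbf v(x^\circ)|\le C\sqrt{n/N}\,(\beta^{L+1}+\rho)=O_*(N^{\epsilon-1/2}).\qquad\square$$

Let $Q(x,x')=\pi_N(x)q_N(x,x')\wedge\pi_N(x')q_N(x',x)$ and

$$\mathcal E_N(F,F')=\sigma^{-2}\pi_N(F(I-P_N)F')=\frac1{2\sigma^2}\iint(F(x')-F(x))(F'(x')-F'(x))\,Q.$$

PROPOSITION 8. *Uniformly over $F$ with $\|F\|_\infty+\mathcal E_N(F,F)\le C$,*

$$\mathcal E_N(F,f)+\tfrac12a(\ell)\,\pi_N(F\mathcal Lf)\to0.$$

PROOF. We have $\sigma^{-1}[f(Y)-f(x)-(Y-x)\cdot\mathbf v(x)]\to0$ in $L^2$. This follows from Taylor's formula, (7) and the bound $\sigma|b\cdot(\mathbf v-\nabla f)|\le C\sigma\max_j|b_j|$. Put $\bar{\mathbf v}=(\mathbf v(x)+\mathbf v(x'))/2$. The Cauchy–Schwarz inequality and the symmetry of $Q$ give

$$\mathcal E_N(F,f)=-\sigma^{-2}\iint F(x)\,(x'-x)\cdot\bar{\mathbf v}\;Q+o(1).$$

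The function $Q(x,\cdot)$ is locally Lipschitz with Gaussian decay. Almost everywhere,

$$\nabla_{x'}\log Q=-\sigma^{-2}(x'-x)+\tfrac12B.$$

Here $B=b(x)$ where the minimum defining $Q$ is its first term. Elsewhere $B=b(x')+\sigma Db(x')W'$, where $W'$ is the noise which proposes $x$ from $x'$. Integrating by parts in $x'$, we get

$$\mathcal E_N(F,f)=-\frac12\iint F(x)\,[\operatorname{div}\mathbf v(x')+B\cdot\bar{\mathbf v}]\;Q+o(1).$$

The term containing $B$ tends to zero by Lemma 7, with $x$ and $x'$ exchanged in the second case. Both marginals of $Q$ are at most $\pi_N$. So by (7) we may replace $\operatorname{div}\mathbf v(x')$ by $\mathcal Lf(x')$, and then by $\mathcal Lf(x)$. Thus

$$\mathcal E_N(F,f)=-\tfrac12\pi_N(a_NF\mathcal Lf)+o(1).$$

The function $F'=F\mathcal Lf$ also has bounded supremum and bounded energy. With $F_N$ from Corollary 5,

$$|\pi_N(F'(a_N-a(\ell)))|\le C\epsilon+\sigma^2|\mathcal E_N(F',F_N)|+o(1).$$

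Since $\mathcal E_N(F_N,F_N)=O(\sigma^{-2})$, the middle term is $O(\sigma)$. Let $\epsilon\to0$. □

We can now conclude. For tightness we use the forward–backward decomposition of [12]. Let $g(x)=\mathbb E[X_1^1-X_0^1\mid X_0=x]$. Then

$$2(X_j^1-X_0^1)=\sum_{l<j}[X^1_{l+1}-X^1_l-g(X_l)]-\sum_{l<j}[X^1_l-X^1_{l+1}-g(X_{l+1})]+g(X_0)-g(X_j).$$

By reversibility, the two sums consist of forward and backward martingale differences, each $O_*(\sigma)$. Burkholder's inequality gives $\mathbb E|X_j^1-X_0^1|^4\le C(j\sigma^2)^2$. The initial law of the first $k$ weights tends to $\pi^{\otimes k}$, by (PC) and exchangeability. By stationarity and Kolmogorov's criterion, the rescaled processes are tight and have continuous limits.

Let $t<t'$, $j=[tm_N]$ and $j'=[t'm_N]$. Let $\Psi$ be a bounded continuous functional of the rescaled path up to time $t$. Put

$$F_0=\mathbb E[\Psi\mid X_j=\cdot\,],\qquad F=\sigma^2\sum_{l<j'-j}P_N^lF_0.$$

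Both $F$ and $\mathcal E_N(F,F)=\pi_N(F(F_0-P_N^{j'-j}F_0))$ are bounded. By the Markov property and reversibility,

$$\mathbb E\Big[\Psi\Big(f(X_{j'})-f(X_j)-\frac{\sigma^2a(\ell)}2\sum_{l=j}^{j'-1}\mathcal Lf(X_l)\Big)\Big]=-\mathcal E_N(F,f)-\frac{a(\ell)}2\pi_N(F\mathcal Lf).$$

This tends to zero by Proposition 8. So every limit solves the martingale problem for $\frac12v(\ell)\mathcal L$, which is well posed because $\nabla\psi$ is Lipschitz. The limit of the acceptance probability was found in Corollary 5. □

**4. Proof of Theorem 2.** The notation introduced here is local to this section. Let $\langle\cdot\rangle$ denote integration against the probability measure $dw/(\boldsymbol\pi w\sqrt{w-1})$ on $(1,\infty)$, and put $z=w-1$. Craig's formula [7] states that $2\Phi(-q)=\langle e^{-q^2w/2}\rangle$ for $q\ge0$. For $k\in\mathcal I$ set

$$u_k=\frac{\eta_k}4,\quad\alpha_k=u_k^3,\quad\beta_k=\frac{s^2t_k^2(1-u_k+u_k^2)}{4\alpha_k},\quad P_k=\frac{\alpha_kw}{1+\alpha_kw},\quad p_k=\frac{\alpha_k}{1+\alpha_k}.$$

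The Laplace transform of (2) gives $a=\langle y\rangle$, where

$$y=e^{-\Lambda/2},\qquad\Lambda(w)=\tfrac14\varsigma^2w+\sum_k[\log(1+\alpha_kw)+\beta_kP_k].$$

Put $L=\Lambda(1)$, $x=\sum\beta_kp_k$ and $\mathcal D=-da/d\log\ell^2$. The quantities $\varsigma^2$ and $\alpha_k$ are proportional to $\ell^6$, while $\beta_k$ is proportional to $1-u_k+u_k^2$. Since $|\partial\Lambda/\partial\log\ell^2|\le C\Lambda$, we may differentiate under the integral:

$$\mathcal D=\mathcal D_0[y]+\tfrac12\Big\langle y\sum_k\epsilon_k\beta_kP_k\Big\rangle,\qquad\epsilon_k=\frac{2u_k^2-u_k}{1-u_k+u_k^2}=p_k\Big(2+\frac1{u_k}-\frac1{u_k^2}\Big).\tag{10}$$

Here, after an integration by parts,

$$\mathcal D_0[y]:=-3\langle wy'\rangle=\tfrac32\langle(y(1)-y)(1+1/z)\rangle.\tag{11}$$

We compare $y$ with two simpler functions which have the same value at $w=1$.

*Step 1: if $a\le0.575$, then*

$$\mathcal D\ge\frac3{2\boldsymbol\pi}\sin\boldsymbol\pi a.\tag{12}$$

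By concavity $\Lambda(w)\le Lw$, so $a\ge2\Phi(-\sqrt L)$. This forces $L>0.56^2>\log(4/3)$.

For fixed $w$, the function $f(l)=\log(1+(e^l-1)w)$ vanishes at $0$ and is concave, with $f'(l)=w/(1+(1-e^{-l})z)$. Put $l_k=\log(1+\alpha_k)$. Then $P_k=p_kf'(l_k)$ and $L-x=\varsigma^2/4+\sum l_k$. Let $\bar f$ be the mean of $f'$ on $[L-x,L]$. Subadditivity of $f$ gives

$$\Omega:=\Lambda(w)-f(L)\ge\sum_k\beta_k(P_k-p_k\bar f).$$

Every term is nonnegative, since $l_k\le L-x$.

Only the indices with $u_k<1/2$ have $\epsilon_k<0$. For these, $\bar f$ is at most the mean of $f'$ on $[l_k,\log(4/3)]$. On that interval the concave function $1-e^{-l}$ increases from $p_k$ to $1/4$. Hence

$$P_k-p_k\bar f\ge P_k\,\frac{(1/4-p_k)z}{2(1+z/4)}.$$

Moreover $-\epsilon_k\le\frac34(\frac14-p_k)$. Indeed, this is equivalent to $u_k-u_k^2-\frac{23}{16}u_k^3\le\frac3{16}$, and $u-u^2-u^3\le\frac5{27}<\frac3{16}$ for $u\ge0$. Consequently

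$$\Omega\,(1/4+1/z)\ge-\tfrac23\sum_k\epsilon_k\beta_kP_k.\tag{13}$$

Let $\tilde y=e^{-f(L)/2}=(1+\alpha w)^{-1/2}$, where $\alpha=e^L-1$. Then $\tilde y(1)=y(1)$ and $\tilde y-y\ge y\Omega/2\ge0$. Direct integration gives

$$\tilde a:=\langle\tilde y\rangle=\frac2{\boldsymbol\pi}\arctan\alpha^{-1/2},\qquad\mathcal D_0[\tilde y]=-3\alpha\frac{d\tilde a}{d\alpha}=\frac3{2\boldsymbol\pi}\sin\boldsymbol\pi\tilde a.$$

By concavity, the mean slope of $\boldsymbol\pi^{-1}\sin(\boldsymbol\pi\,\cdot)$ on $[a,\tilde a]$ is at least its mean slope on $[a,1]$, which is at least $-1/(0.425\boldsymbol\pi)>-3/4$. Therefore (11) yields

$$\mathcal D_0[y]\ge\frac3{2\boldsymbol\pi}\sin\boldsymbol\pi a+\tfrac32\langle(\tilde y-y)(1/4+1/z)\rangle.$$

With (10) and (13), this proves (12).

*Step 2: if $a>a_0$, then $\mathcal D<a$.*

Write $a_0=2\Phi(-q_0)$, so that $3q_0\Phi'(q_0)=a_0$ and $q_0>0.56$. Let $\hat y=e^{-Lw/2}\le y$ and $q=\sqrt L$. Then

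$$\mathcal D_0[\hat y]+\tfrac32(1-q_0^2)\langle\hat y\rangle=3q\Phi'(q)+3(1-q_0^2)\Phi(-q),$$

and the right side is largest at $q=q_0$. By (11),

$$\mathcal D_0[y]\le a_0-\tfrac32(1-q_0^2)(a-a_0)-\tfrac32\langle(y-\hat y)(q_0^2+1/z)\rangle.$$

Put $E=\sum_{u_k>1/2}\epsilon_k\beta_kP_k$. In view of (10), it suffices to show that

$$3(y-\hat y)(q_0^2+1/z)\ge yE.\tag{14}$$

We may assume that some $u_k>1/2$. Since $P_j\ge p_j$, for every $k$ we have

$$0.574<a\le e^{-x/2}\,\frac2{\boldsymbol\pi}\arctan u_k^{-3/2}.$$

The last factor is below $0.784$ for $u_k>1/2$, and below $0.646$ for $u_k>0.73$. There are two cases.

- If all $u_k\le0.73$, then $x<5/8$ and $\epsilon_k\le\frac32p_k$ for all $k$.
- Otherwise $x<1/4$. We always have $\epsilon_k\le\frac94p_k$. The indices with $u_k>0.73$ have $p_k>1/4$, hence $\beta_k\le1$.

In both cases $E\le15/16<3q_0^2$, and $\epsilon_k\beta_k\le\frac32(\beta_k+\frac12)p_k$ for all $k$.

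Next, $wp_k-P_k=zp_kP_k$. From $l_k\ge p_k+p_k^2/2$ and $t-\log(1+t)\ge t^2/(2+2t)$ we get

$$wl_k-\log(1+\alpha_kw)=zl_k-\log(1+p_kz)\ge\tfrac12zp_kP_k.$$

Thus $Lw-\Lambda(w)\ge z\sum(\beta_k+\frac12)p_kP_k\ge\frac23zE$. Since $1-e^{-t}\ge t/(1+t)$,

$$y-\hat y\ge y\,\frac{zE/3}{1+zE/3}\ge y\,\frac{zE/3}{1+q_0^2z},$$

which is (14).

*Conclusion.* We have $\tau>0$, because $D^3\psi=0$ makes $\pi$ Gaussian and then $\nabla\chi_\psi\ne0$. So under the hypothesis of the theorem, $a$ tends to $1$ as $\ell\to0$ and to $0$ as $\ell\to\infty$. By (12) it is strictly decreasing once it has reached $0.575$. Hence $\ell_0$ is unique.

The derivative $d\log v/d\log\ell^2=1-\mathcal D/a$ is positive for $a>a_0$, by Step 2. It is negative for $a<a_1$, by (12) and the equation $3\sin\boldsymbol\pi a_1=2\boldsymbol\pi a_1$. This locates the maximizers. With $\hat a=a(\hat\ell)$, integrating (12) gives

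$$\log\frac{\hat\ell^2}{\ell_0^2}\le\int_{\hat a}^{a_0}\frac{2\boldsymbol\pi\,da}{3\sin\boldsymbol\pi a}=\frac23\log\frac{\tan(\boldsymbol\pi a_0/2)}{\tan(\boldsymbol\pi\hat a/2)}.$$

So $v(\hat\ell)/v(\ell_0)\le v_1(\hat a)/v_1(a_0)\le v_1(a_1)/v_1(a_0)$. The stated cases of equality are $y=\hat y$ and $y=\tilde y$. □

**5. Proof of Theorem 3.** Choose an increasing sequence $N_j\ge2^j$ such that $n\ge N_j^{8j}$ when $N=N_j$. Let $\varphi\ge0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let each covariate equal $j\ge1$ with probability $2^{-j}$, and put

$$h(j;u)=N_j^{-j}\sum_{l\in\mathbb Z}\varphi(N_j^2(u-l/j)).$$

The $k$th derivative is $O(N_j^{2k-j})$, so (HP) holds with $\mu=N(0,1)$. Proposition 9(iii) applies with $\theta_N=0$.

Take $N=N_j$. Given the covariates, each pair $(X_t,\mathbf y)$ has the same law as the pair formed by the true weights and the data. Thus $(X_t,r(X_t))$ has law $\mu^{\otimes N}\otimes N(0,I_n)$. Let $n'$ be the number of covariates equal to $j$, and let $\bar r=(n')^{-1/2}\sum_{z_k=j}r_k$. With probability tending to one, all of the following hold:

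- $n'\ge n/(2N)$;
- no initial weight lies in the support of $h(j;\cdot)$, which has $\mu$-measure $O(j/N^2)$;
- for all $t\le Tm_N$, we have $|\bar r(X_t)|\le\log n$ and $|X^1_{t+1}-X^1_t|\le C\sigma\log n<N^{-2}$.

The last item follows from (3), Gaussian tail bounds and a union bound over $O(n)$ steps.

If $X_t^1$ came within $N^{-2}$ of a point of $j^{-1}\mathbb Z$, we would have

$$|\bar r(X_t)-\bar r(X_0)|\ge N^{-j}\sqrt{n'/N}\ge n^{1/4}/2,$$

a contradiction. The steps are too short to jump over these neighbourhoods. So $X^1$ moves by less than $1/j$. □

## APPENDIX A

This appendix concerns the target only.

PROPOSITION 9 (Propagation of chaos). *Assume (HP).*

(i) *If $n\le N^{1-c}$ with $c>0$, then (MF) implies (PC).*

(ii) *If $n$, the covariates and $\mathbf y$ are fixed, then (MF) and (PC) hold.*

(iii) *Let $n\to\infty$, and let the covariates be i.i.d. with law $\rho$. Let $\mathbf y$ be generated by (1) from independent weights of law $\nu\propto e^g\mu$, where $g=\int w(z)h(z;\cdot)\rho(dz)$ and $w\in L^2(\rho)$. Then (MF) and (PC) hold in probability, with $\pi=\nu$.*

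In (iii) the bounds are $O_P$ bounds. For polynomial $n$, the conclusions of Theorem 1 then hold conditionally on the data, in probability. Otherwise one could select, along a subsequence, deterministic data sets which satisfy the hypotheses and violate the conclusion.

PROOF. A partition into cubes of side $N^{-1/(d+2)}$ gives $p_N^{\otimes N}(d_R)\le CN^{-1/(d+2)}$. Changing one weight changes $d_R$ by at most $C/N$. The bounded differences inequality and the entropy inequality give, for every law $\Pi$,

$$\Pi(d_R)\le CN^{-1/(d+2)}+C\sqrt{\mathrm{KL}(\Pi\,\|\,p_N^{\otimes N})/N}.$$

By (3), Jensen's inequality and (MF),

$$\mathrm{KL}(\pi_N\|p_N^{\otimes N})\le-\log p_N^{\otimes N}(e^{-|r|^2/2})\le\tfrac12p_N^{\otimes N}(|r|^2)\le Cn.$$

This proves (i). For (ii) take, as in [5], the minimizer of $\frac12|\theta-\mathbf y|^2+\log\mu(e^{\langle\theta,H\rangle})$. It solves $\theta+\mu_\theta(H)=\mathbf y$.

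For (iii), let $\theta_N$ minimize $I(\theta)=\frac12|\theta|^2+\mathrm{KL}(\nu\|\mu_\theta)$, so that $\theta_N+p_N(H)=\nu(H)$. For $\theta=(w(z_k)/n)_k$, the function $\langle\theta,H\rangle-g$ is $O_P(1)$ uniformly and $O_P(n^{-1/2})$ in $L^2(\nu)$. Hence $I(\theta_N)\le I(\theta)=O_P(1/n)$.

It follows that $\langle\theta_N,H\rangle$ and each of its derivatives are uniformly $O_P(1)$, and that $p_N\to\nu$ in total variation. By equicontinuity, $\psi_N\to\log\nu$ locally uniformly in probability. Also $|\mathbf y-\nu(H)|^2=O_P(n/N)$, and $\kappa_N$ converges by the law of large numbers. This gives (MF). By (i) it also gives (PC) when $n\le\sqrt N$.

For $n>\sqrt N$, condition on the covariates. By (3), $\pi_N$ is the posterior for the prior $p_N$ and the data $\mathbf y-\theta_N$. If these data were generated from that prior, the average of $\pi_N$ would be $p_N^{\otimes N}$. Their actual law has relative entropy at most $NI(\theta_N)$ with respect to that ideal law. By the data processing inequality, the same bound holds for the averaged posterior $\Pi$ with respect to $p_N^{\otimes N}$. Since $I(\theta_N)=O_P(N^{-1/2})$, the first display and Markov's inequality give (PC). □

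From now on we assume (HP), (MF) and (PC). For fixed $N$ the matrix $Db$ is bounded, so $\pi_N(x+u)\ge\pi_N(x)e^{u\cdot b(x)-C_N|u|^2}$. Integrating in $x$ shows that $b$ has exponential moments. This justifies the integrations by parts below, where all fields and their derivatives are bounded by polynomials in $|b|$.

LEMMA 10. (i) *For $j\ge2$, $\|D^j\Theta\|_\infty=O_*(1+n/\sqrt N)$ and $\sigma^j\|D^j\Theta\|_\infty=O_*(N^{-j/6})$. For $j\ge1$,*

$$\sigma^jD^j\Theta(x_i)=O_*(N^{-j/6}),\quad\sigma^jD^j(\Theta-\bar\psi)(x_i)=O_*(N^{-j/6-1/12}),\quad D^j\bar\psi(x_i)=O_*(1).$$

*In particular $Y_i-x_i=O_*(\sigma)$.*

(ii) *Let $g_N$ take values in Euclidean spaces of any dimension. Suppose that they are Lipschitz on each ball, uniformly in $N$, and that $|g_N|\le C(1+|\nabla\bar\psi|)^C$. Then $|E_Ng_N-p_N(g_N)|\to0$ in every $L^p$. If $g_N\to g$ pointwise, then $p_N(g_N)\to\pi(g)$.*

PROOF. Under $p_N^{\otimes N}$, all $L^p$ norms of $|r|$ are $O(\sqrt n)$, by (MF) and the Marcinkiewicz–Zygmund inequality in Hilbert space. Reweighting by a decreasing function of $|r|$ lowers them. Put $\omega=n/\sqrt N$. Then every derivative of $\Theta-\psi_N$ has supremum $O_*(\omega)$.

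Integration by parts gives

$$\mathbb E|b_1|^{2p}\le C_p\,\mathbb E(|b_1|^{2p-2}|D_1b_1|).$$

By (3) and Hölder's inequality, $b_1=O_*(1+\sqrt\omega)$. Part (i) now follows from $\sigma\le CN^{-1/6}$ and $\sigma^2\omega\le CN^{-1/2}$, on considering the cases $\omega\le1$ and $\omega>1$ separately.

The same integration by parts bounds the moments of $\nabla\psi_N$ under $p_N$. The laws $p_N$ converge in total variation, and the laws of $x_1$ are tight by (PC). Hölder's inequality therefore reduces (ii) to functions supported in a fixed ball. For these, $|E_Ng_N-p_N(g_N)|\le Cd_R$ by duality. □

## APPENDIX B

Lemma 10(ii) and (4) give the following limits in every $L^p$, for $k,l\ge1$:

$$U^k\cdot U^l\to\eta_k\delta_{kl},\qquad U^0\cdot U^k\to st_k\sqrt{\eta_k},\qquad\sum_{k>m}|U^k|^2\to\sum_{k>m}\eta_k.\tag{15}$$

The last one uses the trace formula $\sum\lambda_k=\int\operatorname{tr}\kappa(u,u)\,\pi(du)$. Also $|U^0|=O_*(1)$ and $\sum_{k\ge1}|U^k|^2\le C$.

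LEMMA 11. *The finite-dimensional distributions of $\Xi$ converge to those of independent $N(0,\eta_k^2)$ variables. Moreover,*

$$\lim_{m\to\infty}\limsup_N\mathbb E\Big[\sum_{k>m}\Xi_k^2+\Big(\Xi_0-\sum_{k\in\mathcal I,\,k\le m}st_k\sqrt{\eta_k}\,\xi_k^N\Big)^2\Big]=0.$$

PROOF. Two integrations by parts give $\mathbb E(\operatorname{Div}U)^2=\mathbb E[\operatorname{tr}((DU)^2)-U\cdot Db\,U]$. By (3),

$$\mathbb E(\sigma\operatorname{Div}U)^2\le\mathbb E\Big[\sum_{j\ge1}(U^j\cdot U)^2+\sigma^2\|D^2\Theta\|_\infty|U|^2+\sigma^2\|DU\|_{HS}^2\Big].\tag{16}$$

Since $\sum_{k\ge1}\|DU^k\|_{HS}^2\le C$, we get $\limsup\mathbb E\sum_{k>m}\Xi_k^2\le C\sum_{k>m}\eta_k$ for every $m\ge0$.

Next take $U=U^0-\sum_{k\in\mathcal I,k\le m}st_k\eta_k^{-1/2}U^k$. By (15), the right side of (16) tends to $\sum_{j>m}s^2t_j^2\eta_j$. This proves the displayed limit.

The $i$th block of $U^k$ depends only on $x_i$ and is $O(N^{-1/2})$, as are its derivatives. Therefore

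$$\sigma\nabla\Xi_k=\sigma^2(Db\,U^k+\nabla\operatorname{div}U^k+DU^k\,b)=-\sum_{j\ge1}(U^j\cdot U^k)U^j+O_*(N^{-1/3}).$$

For smooth $\phi$, bounded with bounded gradient and depending on finitely many coordinates, integration by parts gives

$$\mathbb E[\Xi_l\phi(\Xi)]=-\sum_k\mathbb E[\partial_k\phi(\Xi)\,U^l\cdot\sigma\nabla\Xi_k]=\eta_l^2\,\mathbb E\,\partial_l\phi(\Xi)+o(1).$$

The second moments are bounded, so every limit law satisfies this identity exactly. It is Stein's characterization of the stated Gaussian law. □

Let $\mathrm{He}_3$ be the third Hermite tensor, and define

$$\Gamma_N=-U^0\cdot W-\frac{\sigma^3}{12}\sum_iD^3\bar\psi(x_i):\mathrm{He}_3(W_i).\tag{17}$$

LEMMA 12. *We have $\sigma\|J(Y)-J\|_{HS}=O_*(\sigma)$. Up to errors whose norms tend to zero in probability,*

$$S=\sigma JW+\tfrac12\Xi+\tfrac12\sigma JU^0,\qquad\sigma J(Y)\widetilde W=\sigma JW-2S,$$

$$\Xi(Y)=\Xi-\sigma^2JJ^TS,\qquad G^\Theta=\Gamma_N-\tfrac12\Xi_0-\tfrac12s^2\tau^2.$$

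PROOF. The first assertion follows from $Y_i-x_i=O_*(\sigma)$. Put $g=H/\sqrt N$ and $y=x_i+tW_i+\frac{t^2}2\nabla\Theta(x_i)$. Consider the following functions of $t$:

$$\begin{aligned}
F_1&=g(y)-g(x_i),\\
F_2&=-Dg(y)\big[tW_i+\tfrac{t^2}2(\nabla\Theta(x_i)+\nabla\Theta(y))\big],\\
F_3&=t^2(\mathcal L_\Theta g(y)-\mathcal L_\Theta g(x_i)),\\
F_4&=\Theta(y)-\Theta(x_i)-\tfrac12(y-x_i)\cdot(\nabla\Theta(x_i)+\nabla\Theta(y))+\tfrac{t^2}8(|\nabla\Theta(x_i)|^2-|\nabla\Theta(y)|^2).
\end{aligned}$$

Using (5), their sums over $i$ at $t=\sigma$ are

$$S,\qquad\sigma J(Y)\widetilde W,\qquad\Xi(Y)-\Xi+\sigma^2J(Y)J(Y)^TS,\qquad G^\Theta.$$

*Sizes of the terms.* The Taylor coefficient of $t^j$ is a polynomial in $W_i$ with the parity of $j$. Its coefficients are products of derivatives of total order $j$. In $F_4$ these are all derivatives of $\Theta$, and in the other cases exactly one is a derivative of $g$. Note that $\sigma^j\|D^jg\|_\infty\le CN^{-(j+2)/6}$ for $j\ge1$.

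Give the term in $t^j$ the *degree* $j$ in $F_4$, and $j+2$ in the other cases. By Lemma 10, a term of degree $m$ is $O_*(N^{-m/6})$ at $t=\sigma$. The bounds on the derivatives of $\Theta$ also hold at $y$, uniformly for $t\le\sigma$. So the remainder after degree 6 is $O_*(N^{-7/6})$, and its sum is negligible.

There are no terms of degree below 3, and those of odd degree are centered given $x$. By conditional independence, the terms of degrees 4, 5 and 6 may be replaced by their conditional means, with a total $L^2$ error $O(N^{-1/6})$. In degrees 3 and 6 we may replace $\Theta$ by $\bar\psi$, with a total error $O(N^{-1/12})$.

*The coefficients.* Put $\mathcal Mg=Dg\,\nabla\chi_\Theta+2D^2\Theta:D^2g$. With $b_i$ held constant, $(\Delta+b_i\cdot\nabla)^2g=(\mathcal L_\Theta^2-\mathcal M)g$ at $x_i$. Gaussian integration by parts gives

$$\mathbb E[F_2\mid x]=\mathbb E\big[-t^2\mathcal L_\Theta g(y)+\tfrac{t^2}2Dg(y)(\nabla\Theta(y)-\nabla\Theta(x_i))\bigm|x\big].$$

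The first three terms of $F_4$ form the error of the trapezoidal rule,

$$-\tfrac1{12}D^3\Theta[(y-x_i)^{\otimes3}]-\tfrac1{24}D^4\Theta[(y-x_i)^{\otimes4}]-\cdots.$$

These formulas give the following table.

| | degree 3 | mean in degree 4 | mean in degree 6 |
|---|---|---|---|
| $F_1$ | $\sigma Dg\,W_i$ | $\frac12\sigma^2\mathcal L_\Theta g$ | $\frac18\sigma^4(\mathcal L_\Theta^2-\mathcal M)g$ |
| $F_2$ | $-\sigma Dg\,W_i$ | $-\sigma^2\mathcal L_\Theta g$ | $\sigma^4(\frac14\mathcal M-\frac12\mathcal L_\Theta^2)g$ |
| $F_3$ | $0$ | $0$ | $\frac12\sigma^4\mathcal L_\Theta^2g$ |
| $F_4$ | $\sigma^3c_3$ | $-\frac18\sigma^4\mathcal L_\Theta\chi_\Theta$ | $\sigma^6c_6$ |

Here $c_3=-\frac14\nabla\chi_\Theta\cdot W_i-\frac1{12}D^3\Theta:\mathrm{He}_3(W_i)$. The form of $c_6$ is not needed.

*Degree 6.* If $\bar\psi=0$, these sums are $O(\sigma^4\sqrt{Nn})=o(1)$, in agreement with $U^0=0$ and $s=0$.

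If $\bar\psi=\psi_N$, apply Lemma 10(ii), noting that $\sigma^4\sqrt{Nn}$ and $\sigma^6N$ are bounded. Integration by parts gives

$$p_N(\mathcal L_{\psi_N}^2g)=0,\qquad p_N(\mathcal Mg)=-p_N(Dg\,\nabla\chi_{\psi_N}).$$

So the first three rows contribute $\frac12\sigma JU^0$, $-\sigma JU^0$ and $0$, up to $o_P(1)$. This proves the first three expansions.

For the last row we use the relation between mean and variance from [2, 16]. When $\Theta=\psi_N$ and $x_i\sim p_N$, the variable $F_4$ is the log-likelihood ratio for the exchange of $x_i$ and $y$. By antisymmetry, $\mathbb E[F_4e^{F_4}/(1+e^{F_4})]=0$, that is,

$$\mathbb EF_4=-\mathbb E[F_4\tanh(F_4/2)].$$

Comparing coefficients of $t^6$ gives $p_N(c_6)=-\frac12\mathbb Ec_3^2\to-\tau^2/2$. The contribution is thus $-s^2\tau^2/2$.

*Degree 4 of $F_4$.* Let $U=\sigma^3(\nabla(\chi_\Theta-\chi_{\bar\psi})(x_i))_i$. By Lemma 10, $|U|=O_*(N^{-1/12})$. The matrix $\sigma DU$ is the sum of a block diagonal matrix with blocks $O_*(N^{-2/3})$ and a matrix $R$ which comes from the dependence of $\Theta_x$ on $x$.

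Every $u$-derivative of $\nabla_{x_j}\Theta_x(u)$ is $O(n/N)$. Hence

$$|R_{ij}|\le C\sigma^4\frac nN(1+|b_i|+\|D^2\Theta\|_\infty)=O_*(N^{-4/3}).$$

So $\sigma\|DU\|_{HS}$ and $\operatorname{tr}R$ tend to zero in every $L^p$, and $\sigma\operatorname{Div}U\to0$ in $L^2$ by (16). Finally,

$$-\frac{\sigma^4}8\sum_i\mathcal L_\Theta\chi_\Theta(x_i)=-\tfrac12\Xi_0-\tfrac18(\sigma\operatorname{Div}U-\operatorname{tr}R)=-\tfrac12\Xi_0+o_P(1).\qquad\square$$

## REFERENCES

[1] Bédard, M. (2008). Optimal acceptance rates for Metropolis algorithms: Moving beyond 0.234. *Stochastic Process. Appl.* **118**.

[2] Beskos, A., Pillai, N., Roberts, G., Sanz-Serna, J. M. and Stuart, A. (2013). Optimal tuning of the hybrid Monte Carlo algorithm. *Bernoulli* **19**.

[3] Beskos, A., Roberts, G. and Stuart, A. (2009). Optimal scalings for local Metropolis–Hastings chains on nonproduct targets in high dimensions. *Ann. Appl. Probab.* **19** 863–898.

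[4] Beskos, A., Roberts, G., Thiery, A. and Pillai, N. (2018). Asymptotic analysis of the random walk Metropolis algorithm on ridged densities. *Ann. Appl. Probab.* **28**.

[5] Breyer, L. A., Piccioni, M. and Scarlatti, S. (2004). Optimal scaling of MaLa for nonlinear regression. *Ann. Appl. Probab.* **14** 1479–1505.

[6] Calvo, M. P., Sanz-Alonso, D. and Sanz-Serna, J. M. (2021). HMC: Reducing the number of rejections by not using leapfrog and some results on the acceptance rate. *J. Comput. Phys.* **437**.

[7] Craig, J. W. (1991). A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. *Proc. IEEE MILCOM*.

[8] Dobson, P., Sanz-Serna, J. M. and Zygalakis, K. C. (2026). Optimal scaling of MCMC algorithms: The Hamiltonian approach. arXiv:2607.00586.

[9] Fan, J. and Gijbels, I. (1996). *Local Polynomial Modelling and Its Applications*. Chapman and Hall.

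[10] Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* **104**.

[11] Kuntz, J., Ottobre, M. and Stuart, A. M. (2016). Non-stationary phase of the MALA algorithm. arXiv:1608.08379.

[12] Lyons, T. J. and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* **157–158**.

[13] Pillai, N. S., Stuart, A. M. and Thiéry, A. H. (2012). Optimal scaling and diffusion limits for the Langevin algorithm in high dimensions. *Ann. Appl. Probab.* **22**.

[14] Roberts, G. O. and Rosenthal, J. S. (1998). Optimal scaling of discrete approximations to Langevin diffusions. *J. R. Stat. Soc. Ser. B* **60** 255–268.

[15] Shkeir, N. and Grafke, T. (2026). Optimal scaling and curvature correction for constrained MCMC on spheres. arXiv:2610.17946.

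[16] Vogrinc, J. and Kendall, W. S. (2021). Counterexamples for optimal scaling of Metropolis–Hastings chains with rough target densities. *Ann. Appl. Probab.* **31**.

[17] Zanella, G., Bédard, M. and Kendall, W. S. (2017). A Dirichlet form approach to MCMC optimal scaling. *Stochastic Process. Appl.* **127**.
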